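\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{remark}
\newtheorem*{convention}{Convention}

\newcommand{\G}{\mathbf{G}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\g}{\Gamma}
\newcommand{\de}{\Delta}
\newcommand{\fe}{\varphi}
\newcommand{\suq}{\subseteq}
\newcommand{\der}{\vdash_{\G}^{seq}}
\newcommand{\sem}{\vDash_{\G}^{seq}}
\newcommand{\tup}[1]{\langle #1\rangle}

\begin{document}

\title{On Cut-Elimination in Constructive Canonical Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Avron and Lahav showed that coherence, strong consistency and strong
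cut-elimination are equivalent for non-strict single-conclusion canonical
systems. A short proof of this theorem is given. It evaluates one derivation
under one two-valued valuation, and needs neither Kripke frames nor reductions
of cuts. Strong completeness for the non-deterministic Kripke semantics, with
cuts restricted to formulas of the assumptions, is then obtained from a frame
in which truth is just membership.
\end{abstract}

\section{Introduction}

When does a set of sequent rules define a constructive connective? Avron and
Lahav \cite{AL10} answered this question for single-conclusion \emph{canonical}
systems, by adapting the \emph{coherence} criterion of \cite{AL05}. According
to their main theorem, such a system is coherent iff it is strongly consistent,
iff it admits \emph{strong cut-elimination}: derivations from assumptions need
cuts only on formulas of those assumptions. The difficult implication is the
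one from coherence to strong cut-elimination.

Results of this kind are usually reached by one of two routes. The semantic
route is the one taken in \cite{AL10}. There a Kripke frame is built from
theories which are maximal with respect to restricted provability. These
theories are not known to be deductively closed, so the valuation is defined by
a recursion which quantifies over later worlds. One then has to prove its
persistence, its legality, a truth lemma (by simultaneous induction), and a
soundness theorem. The later framework of \cite{AL11,LA13} supplies a semantics
for restricted derivations in many more systems, but to eliminate cuts one must
still convert its models into ordinary ones. A related criterion was studied by
means of phase semantics in \cite{CT06}. The syntactic route is Gentzen's
\cite{Ge69}, which was carried out for general families of connectives in
\cite{CT06b,Za21}. It uses nested inductions, permutations of cuts with the
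other rules, and a reduction of principal cuts, which in \cite{Za21} is read
off a resolution refutation.

In this paper we take a shorter route. Coherence is a statement about two-valued
assignments, and it turns out that a single such assignment suffices. Suppose
that some derivable sequent needs a forbidden cut. Within a finite set of
formulas, choose such a sequent $\g\Ra E$ with $\g$ as large as possible. Then
\emph{all cuts are already eliminable for sequents with larger antecedents}.
This fact does the work of the later worlds of a Kripke frame. What remains is to
write down a valuation which falsifies $\g\Ra E$, and to check that no line of a
derivation can be the first false one.

The ingredients have a history. Our valuation is a variant of the slash of
Kleene \cite{Kl62}, in the form given to it by Aczel \cite{Ac68}. The use of
valuations extracted from cut-free unprovability goes back to Sch\"utte
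\cite{Sc60}, and Dunn and Meyer \cite{DM89} proved the admissibility of cut in
\emph{classical} logic by the slash-like method of metavaluations. What we add
is the combination of such a valuation with the maximal counterexample just
described. We do not know of an earlier proof which proceeds in this way.

Sections \ref{sec:prel}--\ref{sec:coh} recall the definitions of \cite{AL10} and
the easy necessity of coherence. Section \ref{sec:cut} contains the new argument
and completes the proof of the main theorem. Section \ref{sec:sem}, on which that
proof does not depend, recovers the soundness and completeness results which
accompany the theorem in \cite{AL10}. No result from the literature is assumed.

\section{Preliminaries}\label{sec:prel}

We fix a propositional language with atomic formulas $p_1,p_2,\ldots$
(connectives of arity $0$ are not counted as atomic). We use $\fe,\psi,\theta$
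for formulas, $\T,\U$ for sets of formulas, $\g,\de,\Pi,\Sigma$ for finite sets
of formulas, and $E,F,H$ for sets of at most one formula. Commas stand for
unions, and braces are often omitted.

\begin{defi}
A \emph{sequent} is an expression $\g\Ra E$. A formula \emph{occurs} in it if it
belongs to $\g\cup E$, and occurs in a set of sequents if it occurs in one of
them. The sequent is \emph{over} $\U$ if $\g\cup E\suq\U$.
\end{defi}

\begin{defi}
A \emph{valuation} is an arbitrary function $v$ from formulas to $\{t,f\}$. A
formula $\fe$ is \emph{true} under $v$ if $v(\fe)=t$, and \emph{false}
otherwise. A sequent $\g\Ra E$ is \emph{true} under $v$ if $\g$ contains a false
formula or $E$ contains a true one, and \emph{false} otherwise.
\end{defi}

\section{Canonical Systems}

\begin{defi}
Let $\diamond$ be an $n$-ary connective. Canonical \emph{left} and \emph{right
rules} for $\diamond$ have the respective forms
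\[
\tup{S_1,S_2}\ /\ \diamond(p_1,\dots,p_n)\Ra
\qquad\text{and}\qquad
S_3\ /\ \Ra\diamond(p_1,\dots,p_n),
\]
where $S_1,S_2,S_3$ are finite sets of sequents over $\{p_1,\dots,p_n\}$, and
the members of $S_2$ have empty succedents. The members of $S_2$ are called
\emph{soft}, and those of $S_1$ and $S_3$ \emph{hard}.
\end{defi}

\begin{convention}
Let $\fe=\diamond(\psi_1,\dots,\psi_n)$. Substituting $\psi_i$ for $p_i$
($1\le i\le n$) in a rule for $\diamond$ gives what we call a \emph{rule for
$\fe$}. The resulting instances of its hard and soft sequents are its hard and
soft \emph{conditions}. Only $\psi_1,\dots,\psi_n$ can occur in them. There are
no rules for atomic formulas. We keep the word ``premise'' for inference steps.
\end{convention}

\begin{defi}
An \emph{application} of a right rule for $\fe$ with conditions $\Pi_i\Ra F_i$,
or of a left rule for $\fe$ with hard conditions $\Pi_i\Ra F_i$ and soft
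conditions $\Sigma_j\Ra\ $, is respectively an inference step
\[
\frac{\{\de,\Pi_i\Ra F_i\}_i}{\de\Ra\fe}
\qquad\text{or}\qquad
\frac{\{\de,\Pi_i\Ra F_i\}_i\qquad\{\de,\Sigma_j\Ra H\}_j}{\de,\fe\Ra H}.
\]
Here $\de$ and $H$ are arbitrary; they are the \emph{left} and the \emph{right
context}.
\end{defi}

\begin{defi}
A \emph{canonical system} $\G$ consists of a set of canonical rules, the axioms
$\fe\Ra\fe$, and the rules of weakening and cut:
\[
\frac{\g\Ra E}{\g,\de\Ra E}\qquad
\frac{\g\Ra}{\g\Ra\psi}\qquad
\frac{\g\Ra\fe\qquad\de,\fe\Ra E}{\g,\de\Ra E}.
\]
We write $\Ss\der s$ if the sequent $s$ has a derivation in $\G$ from the
(possibly infinite) set $\Ss$ of \emph{assumptions}.
\end{defi}

\begin{lem}\label{lem:truth}
The following hold under every valuation.
\begin{enumerate}
\item Axioms are true, and weakening and cut preserve truth.
\item If an application of a rule for $\fe$ has true premises and a false
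conclusion, then all conditions of that rule are true.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Axioms and weakening are clear. If the conclusion of a cut on $\fe$ is
false, then so is its first premise (if $\fe$ is false) or its second (if $\fe$
is true). (2) The left context contains no false formula, and the right context
(if any) no true one. So each premise stays true when only its condition is kept.
\end{proof}

\section{Consistency and Coherence}\label{sec:coh}

\begin{defi}
Let $\G$ be a canonical system.
\begin{enumerate}
\item $\G$ is \emph{coherent} if, whenever it has a left rule given by
$\tup{S_1,S_2}$ and a right rule given by $S_3$ for the same connective, no
valuation makes all of $S_1\cup S_2\cup S_3$ true.
\item $\G$ is \emph{strongly consistent} if the empty sequent cannot be derived
in it from $(\Ra p_1)$ and $(p_2\Ra)$.
\end{enumerate}
\end{defi}

\begin{exa}\label{exa:imp}
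For intuitionistic implication, $S_1=\{\Ra p_1\}$, $S_2=\{p_2\Ra\}$ and
$S_3=\{p_1\Ra p_2\}$. These three sequents cannot be true together.
\end{exa}

\begin{rem}\label{rem:coh}
In a coherent system, no valuation $v$ makes true all the conditions of both a
left rule and a right rule for a formula $\diamond(\psi_1,\dots,\psi_n)$.
Otherwise the assignment $p_i\mapsto v(\psi_i)$ would violate the definition.
\end{rem}

The proof of the next theorem is that of \cite{AL10}.

\begin{thm}\label{thm:nec}
If a canonical system is strongly consistent, then it is coherent.
\end{thm}
\begin{proof}
Suppose that $v$ makes $S_1\cup S_2\cup S_3$ true for a left and a right rule
for $\diamond$. Let $\psi_i$ be $p_1$ if $v(p_i)=t$ and $p_2$ otherwise, and let
$\fe=\diamond(\psi_1,\dots,\psi_n)$. Each condition of the two corresponding
rules for $\fe$ has $p_2$ on the left or $p_1$ on the right, and so follows by
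weakening from $(p_2\Ra)$ or $(\Ra p_1)$. The two rules now yield $(\fe\Ra)$ and
$(\Ra\fe)$, and a cut yields the empty sequent.
\end{proof}

\section{Cut-Elimination}\label{sec:cut}

\begin{defi}
An \emph{$\Ss$-proof} is a derivation from $\Ss$ all of whose cut formulas occur
in $\Ss$. A canonical system $\G$ admits \emph{strong cut-elimination}
\cite{Av93} if $s$ has an $\Ss$-proof in $\G$ whenever $\Ss\der s$.
\end{defi}

\begin{thm}[Strong Cut-Elimination]\label{thm:cut}
If a canonical system $\G$ is coherent, then it admits strong cut-elimination.
\end{thm}
\begin{proof}
Given a derivation of $s$ from $\Ss$, let $\U$ be the finite set of formulas
occurring in it. Write $\de\vdash F$ if $\de\Ra F$ has a derivation from $\Ss$
consisting of sequents over $\U$, and $\de\vdash_0F$ if it has an $\Ss$-proof
consisting of such sequents. It suffices to show that $\vdash$ is contained in
$\vdash_0$. Suppose not, and choose $\g,E\suq\U$ such that
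\[
\g\vdash E,\qquad \g\nvdash_0E,\qquad\text{and $|\g|$ is as large as possible.}
\]
Define a valuation by recursion on formulas:
\begin{quote}
$\fe$ is true iff either $\fe\in\g$, or else $\g\vdash_0\fe$ and all conditions
of some right rule for $\fe$ are true.
\end{quote}
It has the following three properties.
\begin{itemize}
\item[\bf(a)] \emph{Every member of $\g$ is true, and $\g\vdash_0\fe$ for every
true $\fe$.}

This follows from the definition (using an axiom and weakening if $\fe\in\g$).

\item[\bf(b)] \emph{If $\Sigma\suq\U$ contains a false formula, then
$\g,\Sigma\vdash_0E$.}

Indeed, $\g,\Sigma\vdash E$ by weakening, and $\Sigma\not\suq\g$ by (a). So the
maximality of $\g$ applies.

\item[\bf(c)] \emph{If $\de,\Pi\vdash F$, all formulas of $\de$ are true, and
$\Pi\Ra F$ is true, then $\g,\Pi\vdash_0F$.}

If $\Pi\suq\g$, then all of $\Pi$ is true, so $F$ consists of a true formula,
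and (a) applies. Otherwise, (a) and cuts on the members of $\de$ give
$\g,\Pi\vdash F$ (use weakening if $\de=\emptyset$), and the maximality of $\g$
applies.
\end{itemize}
By (a), the sequent $\g\Ra E$ is false. Hence its derivation over $\U$ contains
a false sequent $s'$ all of whose premises (if any) are true. By Lemma
\ref{lem:truth}(1), there are only three possibilities.
\begin{enumerate}
\item \emph{$s'$ is an assumption $\de\Ra F$.} All of $\de$ is true, so (a),
weakening and cuts on the members of $\de$, which occur in $\Ss$, give
$\g\vdash_0F$. If $F=\emptyset$, then $\g\vdash_0E$ by weakening. If
$F=\{\theta\}$, then $\theta$ is false, so $\g,\theta\vdash_0E$ by (b), and a cut
on $\theta$, which also occurs in $\Ss$, gives $\g\vdash_0E$. Either way we have a
contradiction.

\item \emph{$s'$ is $\de\Ra\fe$, inferred by a right rule $r$ for $\fe$.} All of
$\de$ is true, and by Lemma \ref{lem:truth}(2) so are the conditions of $r$. By
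(c), $\g,\Pi\vdash_0F$ for each condition $\Pi\Ra F$. Applying $r$, we get
$\g\vdash_0\fe$. Thus $\fe$ is true by definition, although $s'$ is false.

\item \emph{$s'$ is $\de,\fe\Ra H$, inferred by a left rule $r$ for $\fe$.}
Again all of $\de$ and all conditions of $r$ are true. By coherence (Remark
\ref{rem:coh}), no right rule for $\fe$ has all its conditions true. But $\fe$ is
true, and so $\fe\in\g$. Now (c) gives $\g,\Pi\vdash_0F$ for each hard condition
$\Pi\Ra F$, and (b) gives $\g,\Sigma\vdash_0E$ for each soft condition
$\Sigma\Ra\ $. Applying $r$ with contexts $\g$ and $E$, we get
$\g,\fe\vdash_0E$. Since $\fe\in\g$, this contradicts $\g\nvdash_0E$.\qedhere
\end{enumerate}
\end{proof}

\begin{cor}[Main Theorem of \cite{AL10}]\label{cor:main}
For every canonical system $\G$, the following are equivalent:
\begin{enumerate}
\item $\G$ is strongly consistent;
\item $\G$ is coherent;
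\item $\G$ admits strong cut-elimination.
\end{enumerate}
\end{cor}
\begin{proof}
By Theorems \ref{thm:nec} and \ref{thm:cut}, it remains to show that (3) implies
(1). Let $\Ss=\{(\Ra p_1),(p_2\Ra)\}$. An $\Ss$-proof cuts only atomic formulas,
so once a canonical rule has been applied, every sequent below it contains a
non-atomic formula. An $\Ss$-proof of the empty sequent would therefore use no
canonical rule. By Lemma \ref{lem:truth}(1), the empty sequent would then be
true under any valuation making $p_1$ true and $p_2$ false, which is absurd.
\end{proof}

\begin{rem}
For the rules of Example \ref{exa:imp}, a formula $\psi\supset\theta$ outside
$\g$ is true iff $\g\vdash_0\psi\supset\theta$ and either $\psi$ is false or
$\theta$ is true. This is Aczel's clause for implication, with $\vdash_0$ in
place of ordinary provability.
\end{rem}

\begin{rem}
The sharpening of Theorem \ref{thm:cut} to \emph{hyper-cuts}, noted in
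\cite{AL10}, has the same proof. A hyper-cut takes an assumption
$\psi_1,\dots,\psi_n\Ra F$ and cuts all of its formulas at once, against
sequents $\g_i\Ra\psi_i$ and, if $F=\{\theta\}$, a sequent $\de,\theta\Ra H$.
Cuts inside $\vdash_0$ were used only in case 1, where together they form one
hyper-cut. So we may let $\vdash_0$ allow hyper-cuts and no other cuts.
\end{rem}

\section{Semantics, Soundness, Completeness}\label{sec:sem}

The proof in \cite{AL10} also provides a Kripke countermodel for every sequent
which has no $\Ss$-proof. We now recover this result. By Theorem \ref{thm:cut}
we may use cut freely, and so the usual Lindenbaum construction suffices (compare
\cite{AL11,LA13}). It involves no induction on formulas.

\begin{defi}
A \emph{frame} is a triple $\W=\tup{W,\le,v}$, where $\tup{W,\le}$ is a nonempty
partial order, $v(a,\cdot)$ is a valuation for each $a\in W$, and $v(a,\fe)=t$
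implies $v(b,\fe)=t$ for all $b\ge a$. A sequent is \emph{locally true} in $a$ if
it is true under $v(a,\cdot)$, and \emph{absolutely true} in $a$ if it is locally
true in all $b\ge a$. $\W$ is a \emph{model} of a sequent (or set of sequents)
if it (or each of them) is locally true in all $a\in W$.
\end{defi}

\begin{defi}
A rule for $\fe$ is \emph{fulfilled} in $a$ if its hard conditions are absolutely
true in $a$ and its soft conditions are locally true in $a$. A frame is
\emph{$\G$-legal} if $v(a,\fe)=t$ whenever a right rule of $\G$ for $\fe$ is
fulfilled in $a$, and $v(a,\fe)=f$ whenever a left rule of $\G$ for $\fe$ is
fulfilled in $a$. We write $\Ss\sem s$ if every $\G$-legal model of $\Ss$ is a
model of $s$.
\end{defi}

\begin{thm}[Soundness and Completeness]\label{thm:compl}
For every canonical system $\G$: $\Ss\der s$ iff $\Ss\sem s$.
\end{thm}
\begin{proof}
For soundness, by Lemma \ref{lem:truth}(1) we need only consider an application
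of a canonical rule whose premises are locally true throughout a $\G$-legal
frame. Suppose its conclusion is not locally true in $a$. Its left context is
then true in all $b\ge a$, so the hard conditions are absolutely true in $a$. The
soft ones are locally true in $a$ by Lemma \ref{lem:truth}(2). Thus the rule is
fulfilled in $a$, and legality makes the conclusion locally true in $a$ after all.

For completeness, let $s=(\g_0\Ra E_0)$ be underivable from $\Ss$. Write
$\T\Vdash E$ if $\Ss\der\g\Ra E$ for some finite $\g\suq\T$. As $\G$ has
weakening and its rules have finitely many premises, $\Vdash$ is closed under the
rules of $\G$. Call $\T$ \emph{$E$-maximal} if it is maximal among the sets of
formulas with $\T\nVdash E$. By Zorn's lemma, every $\T$ with $\T\nVdash E$ has
an $E$-maximal extension, and because of the axioms this extension is disjoint
from $E$. Let $W$ consist of the sets which are $E$-maximal for some $E$, ordered
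by inclusion, and put
\[
v(\T,\fe)=t\quad\text{iff}\quad\fe\in\T.
\]
$W$ contains an $E_0$-maximal extension of $\g_0$, in which $s$ is not locally
true. So we have a frame which is not a model of $s$. We claim that for $\T\in W$,
\[
\Pi\Ra F\text{ is absolutely true in }\T\quad\text{iff}\quad\T,\Pi\Vdash F.
\tag{$*$}
\]
If $\T,\Pi\nVdash F$, then $\Pi\Ra F$ is not locally true in an $F$-maximal
extension of $\T\cup\Pi$. Conversely, let $\T,\Pi\Vdash F$, and let
$\T'\supseteq\T\cup\Pi$ be $E$-maximal. Then $\T'\Vdash F$ and $\T'\nVdash E$, so
by weakening $F$ cannot be empty; say $F=\{\theta\}$. By cut,
$\T',\theta\nVdash E$, whence $\theta\in\T'$. This proves $(*)$.

By $(*)$, the frame is a model of $\Ss$. To see that it is $\G$-legal, let a rule
$r$ for $\fe$ be fulfilled in an $E$-maximal $\T$. By $(*)$, $\T,\Pi\Vdash F$ for
each hard condition $\Pi\Ra F$. If $r$ is a right rule, it gives $\T\Vdash\fe$,
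and so $\fe\in\T$ by $(*)$. If $r$ is a left rule, then each soft condition
$\Sigma\Ra\ $ has $\Sigma\not\suq\T$, so that $\T,\Sigma\Vdash E$. Hence $r$
gives $\T,\fe\Vdash E$, and so $\fe\notin\T$.
\end{proof}

\begin{cor}
Let $\G$ be coherent. If $s$ has no $\Ss$-proof in $\G$, then some $\G$-legal
model of $\Ss$ is not a model of $s$.
\end{cor}
\begin{proof}
By Theorem \ref{thm:cut}, $s$ is not derivable from $\Ss$. Apply Theorem
\ref{thm:compl}.
\end{proof}

\begin{rem}
Soundness and completeness for consequence between formulas is the case
$\Ss=\{\Ra\psi\mid\psi\in\T\}$, $s=(\Ra E)$ of Theorem \ref{thm:compl}. Indeed,
here $\Ss\der s$ iff $\g\Ra E$ is derivable without assumptions for some finite
$\g\suq\T$. In one direction, cut the members of $\g$. In the other, add the
formulas of the assumptions used to every antecedent of the derivation; its
leaves then become weakenings of axioms.
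\end{rem}

\section{Conclusions and Further Work}

The difficult part of Corollary \ref{cor:main} has been reduced to one choice of
a largest finite set, one recursively defined valuation, and three short cases.
Coherence is used once, directly in the form in which it is defined.
Cut-elimination and Kripke completeness, which are proved together in
\cite{AL10}, thereby become independent: the first needs no frames, and the second
(Theorem \ref{thm:compl}) needs no coherence.

Like the original proof, ours establishes the existence of $\Ss$-proofs without
describing a system of reductions. It also depends on the finiteness of $\U$.
Rules with eigenvariables need not remain applicable when the context is
enlarged within a fixed finite set of formulas, and we leave open whether the
argument can be adapted to quantifiers.

\end{document}
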